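# The exact strength of the metrization theorems of Urysohn, Choquet and Sierpiński

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Urysohn's metrization theorem for countably based MF spaces is equivalent to $\Pi^1_2$ comprehension over $\mathsf{RCA}_0$, and that for quasi-Polish spaces it is equivalent to $\mathsf{ATR}_0$. Choquet's theorem that metrizable MF spaces are completely metrizable is equivalent to $\Sigma^0_2$ determinacy, and so is Sierpiński's theorem on open images of Polish spaces. The perfect set theorem for Hausdorff MF spaces is equivalent to $\Pi^1_1$ transfinite recursion.

## 1. Introduction

For a countable poset $P$, let $\mathrm{MF}(P)$ and $\mathrm{UF}(P)$ be the spaces of maximal and of unbounded filters on $P$. The MF spaces are exactly the second-countable $T_1$ strong Choquet spaces [MSt]. The UF spaces are exactly de Brecht's quasi-Polish spaces [dB], as Honda observed (see [KY]).

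Kaneko and Yokoyama [KY] determined the axioms needed to pass between six representations of quasi-Polish spaces. One of their motivations was to transfer metrization theorems between representations. We determine the strength of the metrization theorems themselves.

### Previous results

Mummert and Simpson [MS] proved that "every regular MF space is homeomorphic to a complete separable metric space" is equivalent to $\Pi^1_2\text{-}\mathsf{CA}_0$ over the strong base theory $\Pi^1_1\text{-}\mathsf{CA}_0$; see also [M2]. This statement combines two classical theorems. Urysohn's theorem provides a metric, and Choquet's theorem provides a complete one. To my knowledge, the strength of neither half was known.

The table gives the best previous bounds that I know of, all from [M1, MS], together with the results of this paper.

| Statement | Previous bounds | Exact strength |
|---|---|---|
| Regular MF spaces are metrizable | between $\mathsf{ACA}_0$ and $\Pi^1_2\text{-}\mathsf{CA}_0$ | $\Pi^1_2\text{-}\mathsf{CA}_0$ |
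| Regular UF spaces are (completely) metrizable | between $\mathsf{ACA}_0$ and $\Pi^1_1\text{-}\mathsf{CA}_0$ | $\mathsf{ATR}_0$ |
| Metrizable MF spaces are completely metrizable | provable in $\Pi^1_2\text{-}\mathsf{CA}_0$ | $\Sigma^0_2$ determinacy |
| Hausdorff MF spaces have countably many or continuum many points | between $\mathsf{ATR}_0$ and $\Pi^1_2\text{-}\mathsf{CA}_0$ | $\Pi^1_1\text{-}\mathsf{TR}_0$ |

For countable second-countable spaces, Genovesi [G] showed that Urysohn's theorem is equivalent to $\mathsf{ACA}_0$. Outside topology, Freund, Pakhomov and Soldà [FPS] showed that the minimal bad array lemma is equivalent to $\Pi^1_2\text{-}\mathsf{CA}_0$ over $\mathsf{ATR}_0$.

### New results

"Polish" means homeomorphic, by maps coded in both directions, to a complete separable metric space in the sense of [S]. The other definitions are in Section 2.

**Theorem A.** Over $\mathsf{ACA}_0$, the following are equivalent.

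1. $\Pi^1_2\text{-}\mathsf{CA}_0$.
2. Every regular MF space is metrizable.
3. Every regular MF space is completely metrizable.
4. Every regular MF space is Polish.
5. Every regular MF space is normal.

Items 1–4 are equivalent over $\mathsf{RCA}_0$.

**Theorem B.** Over $\mathsf{ACA}_0$, the following are equivalent.

1. $\mathsf{ATR}_0$.
2. Every regular UF space is metrizable.
3. Every regular UF space is Polish.
4. Every regular UF space is normal.
5. Every regular $\mathbf\Pi^0_2$ subspace of $\mathcal P(\mathbb N)$ is completely metrizable.
6. Every regular analytic subspace of $\mathcal P(\mathbb N)$ is metrizable.

Items 1–3 are equivalent over $\mathsf{RCA}_0$.

**Theorem C.** Over $\mathsf{ACA}_0$, the following are equivalent.

1. Every $\mathbf\Sigma^0_2$ game on $\mathbb N$ is determined.
2. (Choquet) Every metrizable MF space is completely metrizable.
3. Every metrizable MF space is Polish.
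4. (Sierpiński; cf. [K, 8.19]) If $f\colon M\to Y$ is a continuous map between complete separable metric spaces and is open onto its image, then $f(M)$ is a coded $G_\delta$ subset of $Y$.

Item 4 involves no posets and uses only the standard coding of complete separable metric spaces.

We express "continuum many points" by a *Cantor scheme*. This is a family $(p_s)_{s\in2^{<\mathbb N}}$ in $P$ such that $p_{s0}$ and $p_{s1}$ are incompatible and lie below $p_s$.

**Theorem D.** Over $\mathsf{ACA}_0$, the following are equivalent.

1. $\Pi^1_1\text{-}\mathsf{TR}_0$.
2. If $\mathrm{MF}(P)$ is Hausdorff, then either $P$ contains a Cantor scheme or some sequence of points enumerates $\mathrm{MF}(P)$.

The systems $\mathsf{ATR}_0$, $\Pi^1_1\text{-}\mathsf{TR}_0$, $\Sigma^0_2$ determinacy and $\Pi^1_2\text{-}\mathsf{CA}_0$ are strictly increasing in strength (see [S, T, MT]). So Urysohn's half of the Mummert–Simpson theorem already has its full strength, while Choquet's half is strictly weaker.

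## 2. Preliminaries

We work in $\mathsf{ACA}_0$ unless stated otherwise. Formulas may have set parameters. Posets are countable and nonempty.

**Spaces.** A space is a definable class $X\subseteq\mathcal P(\mathbb N)$ with basic open sets $N_a=\{x\in X:a\subseteq x\}$ for finite $a$. A *coded* open set is the union of a set of basic open sets, and a coded closed set is the complement of one. Without the word "coded", the words "open" and "closed" have their pointwise meaning. A $\mathbf\Pi^0_2$ set has the form $\{x:\forall n\,(x\in U_n\to x\in V_n)\}$ for sequences of coded open sets $U_n,V_n$. A map is *coded* if the preimages of the basic open sets form a sequence of coded open sets.

A space is *regular* if every neighbourhood of a point contains the closure of a neighbourhood of that point. It is *normal* if disjoint coded closed sets are contained in disjoint coded open sets. It is *metrizable* if there is a coded map $d\colon X\times X\to\mathbb R$ satisfying the metric axioms such that every neighbourhood of a point contains a ball around that point. No function giving the radii is required. It is *completely metrizable* if $d$ can be chosen so that all Cauchy sequences converge.

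**Filters.** A filter is a nonempty, upward closed, downward directed subset of $P$. It is *unbounded* if no element lies strictly below all its members. Thus $\mathrm{UF}(P)$ is a $\mathbf\Pi^0_2$ subspace of $\mathcal P(\mathbb N)$, and $\mathrm{MF}(P)$ is a $\Pi^1_1$ subspace of it. In both, the sets $N_p=N_{\{p\}}$ form a basis.

An *atom* is a minimal element of $P$. A principal filter is maximal, or unbounded, exactly when it is generated by an atom. We identify an atom with that point. The point is isolated, and every other point contains an element incompatible with the atom. A nonprincipal filter is generated by a strictly descending sequence.

**Trees.** For a tree $R$ of pairs of sequences of equal length, put $R(x)=\{t:(x{\restriction}|t|,t)\in R\}$. Let $p[R]$ be the class of $x$ such that $R(x)$ has a path. We use the following standard facts.

* $\mathsf{ACA}_0$ proves König's lemma and the tree normal form for $\Sigma^1_1$ formulas. It also proves that no $\Sigma^1_1$ formula defines the class of well-orders [S, III.7, V.1].
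* $\mathsf{ATR}_0$ proves $\Sigma^1_1$ choice, $\Delta^1_1$ comprehension and comparability of well-orders. It is equivalent to the existence of $\{n:[T_n]\neq\emptyset\}$ for every sequence of trees with at most one path each [S, V.5, V.6, V.8].
* $\Pi^1_1\text{-}\mathsf{CA}_0$ is equivalent to the existence of that set for all sequences of trees, and it proves Kondô's $\Pi^1_1$ uniformization theorem [S, VI.1, VI.2]. It is also equivalent to the statement that every tree with a path has a leftmost path [Ma].

The next three lemmas are elementary or well known.

**Lemma 2.1.** There is a sequence $(x_p)_{p\in P}$ of maximal filters with $p\in x_p$. Hence $N_p\cap N_q=\emptyset$ exactly when $p$ and $q$ are incompatible. In $\Pi^1_1\text{-}\mathsf{CA}_0$, every filter extends to a maximal filter.

*Proof.* Build a descending sequence from $p$, passing below the $n$th element of $P$ at step $n$ whenever possible. It generates a maximal filter $x_p$.

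Given a filter $F$, use $\Pi^1_1\text{-}\mathsf{CA}_0$ to form the set $C$ of finite $a$ such that $F\cup a$ lies in a filter. Build an increasing sequence in $C$. At step $n$, add the $n$th element of $P$ if this is possible within $C$. Then add a common lower bound of the current set, again staying in $C$. The union is a maximal filter containing $F$. ∎

**Lemma 2.2.** Let $t_i\in\mathbb N^{<\mathbb N}$ have strictly increasing lengths, with $t_{i+1}{\restriction}|t_i|\le_{\rm lex}t_i$. Then the $t_i$ converge coordinatewise to some $y$, and $y{\restriction}|t_i|\le_{\rm lex}t_i$ for all $i$.

*Proof.* Once $t_i{\restriction}k$ is constant, $t_i(k)$ is nonincreasing. Apply arithmetical induction on $k$. ∎

**Lemma 2.3 (Alexandrov).** Suppose $X$ is homeomorphic, by maps coded in both directions, to a $\mathbf\Pi^0_2$ subset of a complete separable metric space $(Y,d)$. Then $X$ is completely metrizable. If $X$ also has a dense sequence, it is Polish.

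*Proof.* Identify $X$ with the subset of $Y$. Each coded open $U\subseteq Y$ is, uniformly, of the form $\{e>0\}$ for a continuous $e\colon Y\to[0,1]$ [S, II.7.1]. Then $Y\setminus U=\bigcap_m\{e<2^{-m}\}$. So $X$ is a coded $G_\delta$, say $X=\bigcap_n\{e_n>0\}$. The metric
$$d'(x,y)=d(x,y)+\sum_n2^{-n}\min\{1,|1/e_n(x)-1/e_n(y)|\}$$
is coded and compatible. It is complete, because each $1/e_n$ is bounded along a $d'$-Cauchy sequence.

A dense sequence presents $(X,d')$ as a complete separable metric space. The identity map onto $(X,d')$ is coded because $d'$ is, and its inverse is coded because $d\le d'$. ∎

## 3. Urysohn's theorem: lower bounds

Call a formula $\varphi(\sigma)$ on $\mathbb N^{<\mathbb N}$ *barred* if every $z\in\mathbb N^{\mathbb N}$ has an initial segment $\tau$ such that $\varphi(\sigma)$ fails for all $\sigma\supseteq\tau$. A *bound* for $\varphi$ is a well-founded tree, existing as a set, that contains every $\sigma$ satisfying $\varphi$. We show that metrics produce bounds and that bounds produce comprehension.

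### 3.1 The space

Suppose that for each $\sigma\in\mathbb N^{<\mathbb N}$ we have a tree $K_\sigma$ and a possibly empty tree $R_\sigma$ of pairs $(s,t)$ with $s\in K_\sigma$. Put $A_\sigma=[K_\sigma]\setminus p[R_\sigma]$. Assume:

* (i) each $A_\sigma$ is closed;
* (ii) the formula "$A_\sigma\ne\emptyset$" is barred.

Let $P$ have the elements
$$v_\tau\ \ (\tau\in\mathbb N^{<\mathbb N}),\qquad b_{\sigma,s},\ u_{\sigma,s},\ w_{\sigma,s}\ \ (s\in K_\sigma),\qquad r_{\sigma,s,t}\ \ ((s,t)\in R_\sigma).$$
The order consists of equality and the following relations:
$$\begin{aligned}
v_\sigma,\ u_{\sigma,s}&\le v_\tau&&\text{if }\sigma\supseteq\tau,\\
b_{\sigma,s'},\ u_{\sigma,s'},\ w_{\sigma,s'},\ r_{\sigma,s',t'}&\le b_{\sigma,s}&&\text{if }s'\supseteq s,\\
r_{\sigma,s',t'}&\le r_{\sigma,s,t}&&\text{if }s'\supseteq s\text{ and }t'\supseteq t.
\end{aligned}$$
The $b$'s and $r$'s represent a coanalytic set by maximal filters, as in [MS]. The $v$'s and the twin atoms $u,w$ will turn a metric into a bound.

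The nonprincipal filters are of three kinds:

* $\{v_\tau:\tau\subset z\}$ for $z\in\mathbb N^{\mathbb N}$, which we call $z$;
* $\{b_{\sigma,s}:s\subset x\}$ for $x\in[K_\sigma]$, which we call $(\sigma,x)$;
* the filter generated by the $r$'s along a path $(x,y)\in[R_\sigma]$, which we call $(\sigma,x,y)$.

Principal filters are finite, so they contain none of these. The only proper inclusions among nonprincipal filters are $(\sigma,x)\subset(\sigma,x,y)$. Hence the points of $\mathrm{MF}(P)$ are the atoms, all $z$, all $(\sigma,x,y)$, and those $(\sigma,x)$ with $x\in A_\sigma$. If every $R_\sigma$ is empty, then $\mathrm{UF}(P)=\mathrm{MF}(P)$.

**Lemma 3.1.** $\mathrm{MF}(P)$ is regular.

*Proof.* We show that each point has arbitrarily small closed basic neighbourhoods. Atoms are clopen points, so they lie on no boundary and we may ignore them.

Each $N_{b_{\sigma,s}}$ is closed. Indeed, a point $z$ contains $v_{z\restriction(|\sigma|+1)}$, which is incompatible with $b_{\sigma,s}$. Any other point outside $N_{b_{\sigma,s}}$ contains a $b$ incompatible with $b_{\sigma,s}$. This handles the points $(\sigma,x)$.

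The boundary of $N_{r_{\sigma,s,t}}$ lies in $N_{b_{\sigma,s}}$. A point $(\sigma,x,y)$ outside $N_{r_{\sigma,s,t}}$ contains an incompatible $r$. So the boundary contains only points $(\sigma,x)$ with $s\subset x\in A_\sigma$. If $(x,y)\in[R_\sigma]$, then $x\notin A_\sigma$. By (i), $N_{r_{\sigma,x\restriction n,y\restriction n}}$ is therefore closed for large $n$.

Finally, every $r$ is incompatible with every $v$, and $b_{\sigma,s}$ is compatible with $v_\tau$ only if $\sigma\supseteq\tau$. A point $z$ outside $N_{v_\tau}$ contains an incompatible $v$. So the boundary of $N_{v_\tau}$ contains only points $(\sigma,x)$ with $\sigma\supseteq\tau$. By (ii), $N_{v_{z\restriction n}}$ is closed for large $n$. ∎

**Lemma 3.2.** If $\mathrm{MF}(P)$ is metrizable or normal, then "$A_\sigma\ne\emptyset$" has a bound.

*Proof.* It suffices to find a barred set $S_0$ containing every $\sigma$ with $A_\sigma\neq\emptyset$, since the initial segments of its members then form a bound. Note that if $x\in A_\sigma$, both $u_{\sigma,x\restriction n}$ and $w_{\sigma,x\restriction n}$ converge to $(\sigma,x)$.

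Given a metric $d$, use arithmetical comprehension to form
$$S_0=\{\sigma:\forall k\,\exists s\in K_\sigma\ \ d(u_{\sigma,s},w_{\sigma,s})<2^{-k}\}.$$
This set contains $\sigma$ whenever $A_\sigma\neq\emptyset$. Given $z$, choose $\varepsilon>0$ with $B(z,2\varepsilon)\subseteq N_{v_\emptyset}$, and then $\tau\subset z$ with $N_{v_\tau}\subseteq B(z,\varepsilon)$. For $\sigma\supseteq\tau$ we have $u_{\sigma,s}\in N_{v_\tau}$ and $w_{\sigma,s}\notin N_{v_\emptyset}$. So $d(u_{\sigma,s},w_{\sigma,s})\ge\varepsilon$ for all $s$, and $\sigma\notin S_0$.

Now suppose the space is normal. The points $z$ form a coded closed set, namely the complement of $\bigcup N_{b_{\sigma,s}}$. Take disjoint coded open sets $O$ and $O'$ containing this set and the complement of $N_{v_\emptyset}$, respectively. Put $S_0=\{\sigma:\exists s\ u_{\sigma,s}\in O'\}$. If $x\in A_\sigma$, then $(\sigma,x)\in O'$, so $\sigma\in S_0$. Each $z$ has an initial segment $\tau$ with $N_{v_\tau}\subseteq O$, and no $\sigma\supseteq\tau$ lies in $S_0$. ∎

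### 3.2 From bounds to comprehension

**Proposition 3.3.** If every regular MF space is metrizable, or if every one is normal, then $\Pi^1_2\text{-}\mathsf{CA}_0$ holds.

*Proof.* Let $\theta(n,x)$ be a $\Pi^1_1$ formula with at most one solution $x\in2^{\mathbb N}$ for each $n$. We first show that $\{n:\exists x\,\theta(n,x)\}$ exists.

Choose trees $T_n$ of pairs such that $\theta(n,x)$ holds exactly when $T_n(x)$ is well-founded. Take $K_\sigma=2^{<\mathbb N}$. By the normal form theorem, choose the $R_\sigma$ so that $A_\emptyset=\emptyset$ and
$$A_{\langle n\rangle^\frown t}=\{x\in 2^{\mathbb N}:\theta(n,x)\text{ and }t\in T_n(x)\}.$$
Each $A_\sigma$ has at most one element, so (i) holds.

For (ii), let $z=\langle n\rangle^\frown g$. If $\theta(n,\cdot)$ has no solution, take $\tau=\langle n\rangle$. If $x$ is its solution, take $\tau=\langle n\rangle^\frown(g{\restriction}k)$ with $g{\restriction}k\notin T_n(x)$.

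Lemmas 3.1 and 3.2 give a bound $S$. Then
$$\exists x\,\theta(n,x)\iff\exists x\in2^{\mathbb N}\ \forall t\in T_n(x)\ \ \langle n\rangle^\frown t\in S.$$
The forward implication holds because $S$ contains every $\sigma$ with $A_\sigma\neq\emptyset$. The converse holds because $S$ is well-founded. By König's lemma the right side is arithmetical, so the desired set exists.

Taking $\theta(n,x)$ to be "$\psi(n)$ and $x=0^\infty$" gives comprehension for any $\Pi^1_1$ formula $\psi$. Kondô's theorem is therefore available. As in [MS], it puts every $\Sigma^1_2$ formula in the form $\exists x\,\theta(n,x)$ with unique witnesses. This gives $\Sigma^1_2$ comprehension. ∎

Applied to a complete $\Sigma^1_2$ set, the proof gives a computable poset $P$ such that $\mathrm{MF}(P)$ is Polish and every lightface $\Sigma^1_2$ subset of $\mathbb N$ is arithmetical in every compatible metric.

**Proposition 3.4.** If every regular UF space is metrizable, or if every one is normal, then $\mathsf{ATR}_0$ holds.

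*Proof.* Let $\varphi$ be a barred $\Sigma^1_1$ formula. Take $R_\sigma=\emptyset$, and choose $K_\sigma$ to have a path exactly when $\varphi(\sigma)$ holds. Then $\mathrm{UF}(P)=\mathrm{MF}(P)$, and the two lemmas give a bound for $\varphi$.

Now let each tree $T_n$ have at most one path. Let $\varphi(\sigma)$ say that $\sigma=\langle n,k\rangle^\frown0^j$ and $T_n$ has a path $f$ with $f(k)\ge j$. Uniqueness of paths makes $\varphi$ barred.

Take a bound $S$, and let $g(n,k)$ be the least $j$ with $\langle n,k\rangle^\frown0^j\notin S$. Then $T_n$ has a path exactly when the finitely branching tree
$$\{t\in T_n:\forall k<|t|\ \ t(k)<g(n,k)\}$$
is infinite. This condition is arithmetical. ∎

**Proposition 3.5 ($\mathsf{RCA}_0$).** Metrizability of all regular MF spaces, or of all regular UF spaces, implies $\mathsf{ACA}_0$.

This is due to Mummert [M1]; here is a short proof. Over $\mathsf{RCA}_0$, points are given by descending sequences, as in [KY]. Over $\mathsf{ACA}_0$ this agrees with our convention.

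*Proof.* Let $h\colon\mathbb N\to\mathbb N$. Order $\mathbb N\times2\times\mathbb N$ by putting $(n,i,k)<(n,j,l)$ when $k>l$ and either $i=j$ or $\exists m<k\ h(m)=n$.

The points of both filter spaces are the $x_{n,i}=\langle(n,i,k)\rangle_k$. Every point is clopen, so the space is regular. Moreover $x_{n,0}=x_{n,1}$ exactly when $n\in\operatorname{ran}h$. Given a metric, the complement of $\operatorname{ran}h$ is defined by the $\Sigma^0_1$ formula $d(x_{n,0},x_{n,1})>0$. Hence $\operatorname{ran}h$ exists. ∎

## 4. Urysohn's theorem: upper bounds

A *regularity witness* for $X$ is a sequence $(a_k,B_k,C_k)$, with $a_k$ finite and $B_k,C_k$ coded open in $X$, such that
$$B_k\cap C_k=\emptyset,\qquad C_k\cup N_{a_k}=X,\qquad N_a=\bigcup\{B_k:a_k=a\}\ \text{ for every finite }a.$$
The construction of a metric from such data is Schröder's effective form of Urysohn's proof [Sch], used for filter spaces in [M1, MS].

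**Lemma 4.1.** A space $X$ with a regularity witness is normal and metrizable. If $X$ is $\mathbf\Pi^0_2$, it is completely metrizable, and it is Polish if it also has a dense sequence.

*Proof.* Let $U,V$ be open sets given by enumerations of basic open sets. Let $U[n]$ and $V[n]$ be the sets of indices enumerated by step $n$. Put
$$U'=\bigcup_n\Big(\bigcup\{B_k:k\le n,\ a_k\in U[n]\}\ \cap\ \bigcap\{C_l:l\le n,\ a_l\in V[n]\}\Big),$$
and define $V'$ symmetrically. Then $U\setminus V\subseteq U'$ and $V\setminus U\subseteq V'$. Also $U'\cap V'=\emptyset$: a point in the $n$th term of one union and the $m$th term of the other, with $m\le n$, would lie in some $B_l\cap C_l$. Taking $U\cup V=X$ proves normality.

The operation $(U,V)\mapsto(U',V')$ is primitive recursive on enumeration indices relative to the witness, so it can be iterated. Fix $k$. We define open sets $L_r,G_r$ for dyadic $r\in[0,1]$, starting with
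$$L_0=B_k,\quad G_0=C_k,\quad L_1=N_{a_k},\quad G_1=\emptyset.$$
If $m$ is the midpoint of adjacent dyadics $r<s$, let $(L_m,G_m)$ be the result of applying the operation to $(L_s,G_r)$. Then $L_r\cap G_r=\emptyset$ for all $r$, and $L_s\cup G_r=X$ whenever $r<s$. For each fixed point of $X$, these assertions follow by arithmetical induction.

Put $f_k(x)=\inf(\{r:x\in L_r\}\cup\{1\})$. For $0<q<1$ we have $\{f_k<q\}=\bigcup_{r<q}L_r$ and $\{f_k>q\}=\bigcup_{r>q}G_r$. So $f_k$ is coded, uniformly in $k$. It is $0$ on $B_k$ and $1$ off $N_{a_k}$.

Let $f=(f_k)_k\colon X\to[0,1]^{\mathbb N}$. The map $g(h)=\bigcup\{a_k:h_k<1\}$ from $[0,1]^{\mathbb N}$ to $\mathcal P(\mathbb N)$ is coded, and $g\circ f$ is the identity. Thus $f$ is an embedding, and $X$ is metrizable.

A point $h$ lies in $f(X)$ exactly when $g(h)\in X$ and, for every $k$ and every rational open interval $J$,
$$g(h)\in f_k^{-1}(J)\ \to\ h_k\in J.$$
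If $X$ is $\mathbf\Pi^0_2$, this is a $\mathbf\Pi^0_2$ condition on $h$. Now apply Lemma 2.3. ∎

To find witnesses in $\mathsf{ATR}_0$ we use a form of $\Sigma^1_1$ boundedness.

**Lemma 4.2 ($\mathsf{ATR}_0$).** Let $\varphi$ be $\Sigma^1_1$, $\psi$ be $\Pi^1_1$ and $\theta$ be arithmetical. Suppose that
$$\forall x\,\big(\varphi(x)\to\exists i\,(\psi(i)\wedge\theta(x,i))\big).$$
Then there is a set $I$ of numbers satisfying $\psi$ such that $\forall x\,(\varphi(x)\to\exists i\in I\ \theta(x,i))$.

*Proof.* Choose linear orders $L_i$ such that $\psi(i)$ holds exactly when $L_i$ is a well-order. For a well-order $\alpha$, let $I_\alpha=\{i:L_i\text{ embeds in }\alpha\}$. This set exists by $\Delta^1_1$ comprehension, since $i\in I_\alpha$ exactly when $L_i$ is a well-order in which $\alpha+1$ does not embed.

Suppose no $I_\alpha$ works. By comparability, every well-order $\alpha$ then satisfies
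$$\exists x\,\big(\varphi(x)\wedge\forall i\,(\theta(x,i)\to L_i\text{ is ill-founded or }\alpha\text{ embeds in }L_i)\big).$$
Conversely, by the hypothesis, a linear order satisfying this formula embeds in a well-order. By $\Sigma^1_1$ choice the formula is $\Sigma^1_1$. We have obtained a $\Sigma^1_1$ definition of the well-orders, which is impossible. ∎

**Proposition 4.3.** $\mathsf{ATR}_0$ proves that every regular $\Sigma^1_1$ space has a regularity witness. $\Pi^1_2\text{-}\mathsf{CA}_0$ proves the same for every regular $\Pi^1_1$ space.

*Proof.* Let $D(b,c)$ say that $N_b\cap N_c=\emptyset$. Let $E(b,a)$ say that
$$\forall y\in X\ \big(a\subseteq y\ \vee\ \exists c\subseteq y\ D(b,c)\big),$$
that is, $\overline{N_b}\subseteq N_a$.

If $X$ is $\Sigma^1_1$, both formulas are $\Pi^1_1$, using $\Sigma^1_1$ choice. Apply Lemma 4.2 to the pairs $(x,a)$ with $x\in N_a$. By regularity we obtain a set $I$ of pairs satisfying $E$ such that, whenever $x\in N_a$, some $(b,a)\in I$ has $b\subseteq x$.

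Apply the lemma again to the triples $(y,b,a)$ with $(b,a)\in I$ and $y\in X\setminus N_a$. We obtain a set $J$ of pairs satisfying $D$ such that, for each such triple, some $(b,c)\in J$ has $c\subseteq y$. For $k=(b,a)\in I$, put
$$a_k=a,\qquad B_k=N_b,\qquad C_k=\bigcup\{N_c:(b,c)\in J\}.$$
This is a regularity witness.

If $X$ is $\Pi^1_1$, use $\Pi^1_2$ comprehension to form the set $J$ of all pairs satisfying $D$. With $J$ as a parameter, form the set $I$ of all pairs satisfying $E$. Define the witness in the same way. ∎

**Proof of Theorems A and B.** The upper bounds follow from Lemma 4.1 and Proposition 4.3, except for A(3) and A(4), which are in [MS]. For B(3), Lemma 2.1 supplies the dense sequence. Every topological statement listed implies metrizability or normality of regular MF spaces (in Theorem A) or of regular UF spaces (in Theorem B). So the reversals follow from Propositions 3.3–3.5. ∎

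**Corollary 4.4.** Over $\mathsf{ACA}_0$, Urysohn's theorem is equivalent to $\mathsf{ATR}_0$ for each of the six representations of quasi-Polish spaces in [KY].

*Proof.* By [KY], $\mathsf{RCA}_0$ converts Smyth-complete quasi-metric codes into UF codes, and UF codes into $\mathbf\Pi^0_2$ codes. It also proves that the other three representations are equivalent to $\mathbf\Pi^0_2$ codes. So it remains to give the space of Proposition 3.4 a quasi-metric code.

Let $M$ be the subspace of all points other than the $u$'s. It is the disjoint sum of $\mathbb N^{\mathbb N}$ and the spaces $K_\sigma\cup[K_\sigma]$, where $s\in K_\sigma$ stands for $w_{\sigma,s}$. Define a complete metric $\rho$ on $M$ as follows. Different summands are at distance $1$. Distinct points of one summand are at distance $2^{-n}$, where $n$ is the length of their longest common initial segment.

Extend $\rho$ to a quasi-metric $d$. Each $u_{\sigma,s}$ has distance $1$ to every other point, and for $m\in M$,
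$$d(m,u_{\sigma,s})=\min\{1,\ \rho(m,w_{\sigma,s})+2^{-|s|},\ \rho(m,\sigma^\frown0^\infty)+2^{-|\sigma|}\}.$$
The triangle inequality follows from that for $\rho$ and from $d\le1$.

Atoms are $d$-isolated. The ball of radius $2^{-n}$ around $z$ lies between $N_{v_{z\restriction(n+2)}}$ and $N_{v_{z\restriction n}}$, and likewise for $(\sigma,x)$ and the $b$'s. So $d$ induces the same topology. A left-Cauchy sequence is eventually constant or is eventually a Cauchy sequence in $M$, so $d$ is Smyth-complete. The atoms and the points $\sigma^\frown0^\infty$ are dense for the symmetrized metric, which gives the required code. Lemma 3.1 and the metric case of Lemma 3.2 apply unchanged. ∎

## 5. The theorems of Choquet and Sierpiński

For a relation $W$, write $W_{\le j}=\{i:(i,j)\in W\}$ and $W_{<j}=\{i\in W_{\le j}:(j,i)\notin W\}$. Its *field* is $\{j:(j,j)\in W\}$.

Let $\Gamma$ be a $\Sigma^1_1$ operator, meaning that "$k\in\Gamma(Z)$" is a $\Sigma^1_1$ formula. A *stage relation* for $\Gamma$ is a well-founded total preorder $W$ on a subset of $\mathbb N$ such that
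$$W_{\le j}=W_{<j}\cup\Gamma(W_{<j})$$
for every $j$ in its field $F$. It is *terminal* if $\Gamma(F)\subseteq F$.

The system $\Sigma^1_1\text{-}\mathsf{MI}_0$ adds to $\mathsf{ACA}_0$ the assertion that every monotone $\Sigma^1_1$ operator has a terminal stage relation. Constant operators show that it implies $\Pi^1_1\text{-}\mathsf{CA}_0$. Tanaka [T] proved that it is equivalent to $\Sigma^0_2$ determinacy over $\mathsf{ATR}_0$. Both principles imply $\mathsf{ATR}_0$ (for determinacy see [S, V.8]), so the equivalence holds over $\mathsf{ACA}_0$. We prove Theorem C with $\Sigma^1_1\text{-}\mathsf{MI}_0$ in place of item 1.

### 5.1 The upper bound

**Lemma 5.1 ($\Sigma^1_1\text{-}\mathsf{MI}_0$).** Let $Y$ be a complete separable metric space, $\sqsubset$ a relation on a countable set $Q$, and $(V_q)_{q\in Q}$ a sequence of coded open sets. Let $U_q$ be the class of $h\in Y$ for which there is a sequence $q=q_0\sqsupset q_1\sqsupset\cdots$ with $h\in\bigcap_iV_{q_i}$. Let $X=\bigcup_qU_q$, and suppose each $U_q$ is relatively open in $X$.

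Then $X$ is a $\mathbf\Pi^0_2$ set, and there is a sequence of coded open sets $O_q$ with $O_q\cap X=U_q$.

*Proof.* List the basic balls of $Y$ as $(B_i)$. For $Z\subseteq Q\times\mathbb N$, put
$$O_q(Z)=V_q\cap\bigcup\{B_i:(q,i)\notin Z\},$$
$$\Gamma(Z)=\{(q,i):\exists h\in X\cap B_i\ \ \forall r\sqsubset q\ \ h\notin O_r(Z)\}.$$
The operator $\Gamma$ is monotone and $\Sigma^1_1$. Let $W$ be a terminal stage relation with field $Z$, and put $O_q=O_q(Z)$. By $\Sigma^1_1$ choice, pick for each $(q,i)\in Z$ a point $h_{q,i}$ witnessing $(q,i)\in\Gamma(W_{<(q,i)})$.

We claim that $h_{q,i}\notin U_q$. The set of counterexamples exists by $\Pi^1_1\text{-}\mathsf{CA}_0$. Suppose $(q,i)$ is a $W$-minimal one, and write $h=h_{q,i}$. Then $h\in U_r\subseteq V_r$ for some $r\sqsubset q$. Choose $j$ with $h\in X\cap B_j\subseteq U_r$. Since $h\notin O_r(W_{<(q,i)})$, we have $(r,j)\in W_{<(q,i)}$. But $h_{r,j}\in X\cap B_j\subseteq U_r$, so $(r,j)$ is an earlier counterexample. This proves the claim.

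By the claim, $X\cap B_i\subseteq U_q$ implies $(q,i)\notin Z$. As $U_q$ is relatively open, $U_q\subseteq O_q$. Together with $\Gamma(Z)\subseteq Z$, this shows that $X$ is contained in the $\mathbf\Pi^0_2$ set
$$G=\Big\{h\in\bigcup_qO_q:\ \forall q\ \big(h\in O_q\to\exists r\sqsubset q\ \ h\in O_r\big)\Big\}.$$
Conversely, if $h\in G\cap O_q$, recursion gives $q=q_0\sqsupset q_1\sqsupset\cdots$ with $h\in O_{q_i}\subseteq V_{q_i}$. So $h\in U_q$. Hence $G=X$ and $O_q\cap X=U_q$. ∎

**Proof of C(3), and hence C(2), in $\Sigma^1_1\text{-}\mathsf{MI}_0$.** Let $d$ be a metric on $\mathrm{MF}(P)$. Let $Y$ be the completion of the dense sequence $(x_p)$, and let $e\colon\mathrm{MF}(P)\to Y$ be the isometric embedding. It is coded because $d$ is.

Put $Q=\{(p,n):\operatorname{diam}N_p\le2^{-n}\}$. This set is arithmetical, because diameters can be computed on the dense sequence. Let $(p',n')\sqsubset(p,n)$ mean that $p'\le p$ and $n'>n$. Let $V_{(p,n)}$ be the open ball of radius $2^{1-n}$ around $e(x_p)$.

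We claim that $U_{(p,n)}=e(N_p)$. If $x\in N_p$, a descending sequence of elements of $x$ with shrinking diameters shows that $e(x)\in U_{(p,n)}$. Conversely, let $(p_i,n_i)$ witness $h\in U_{(p,n)}$. By Lemma 2.1, some maximal filter $x$ contains every $p_i$. The distance from $e(x)$ to $h$ is at most $3\cdot2^{-n_i}$ for all $i$, so $h=e(x)$.

Since $d$ is compatible, Lemma 5.1 applies with $X=e(\mathrm{MF}(P))$. So $X$ is $\mathbf\Pi^0_2$. The identity
$$e(N_p)=X\cap\bigcup\{O_{(p',n)}:(p',n)\in Q,\ p'\le p\}$$
gives a code for $e^{-1}$. By Lemma 2.3, $\mathrm{MF}(P)$ is Polish. ∎

**Proof of C(4) in $\Sigma^1_1\text{-}\mathsf{MI}_0$.** Let $Q$ consist of the triples $(B,V,n)$ such that $B\subseteq M$ and $V\subseteq Y$ are basic balls of radius at most $2^{-n}$ and $f(B)\subseteq V$. This set exists by $\Pi^1_1\text{-}\mathsf{CA}_0$. Put $V_{(B,V,n)}=V$. Let $(B',V',n')\sqsubset(B,V,n)$ mean that $n'>n$ and that the radius of $B$ exceeds the radius of $B'$ plus the distance between their centres.

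Continuity gives $f(B)\subseteq U_{(B,V,n)}$. Conversely, along a descending sequence the balls in $M$ have a common point $m$, and $f(m)$ is the only common point of the balls in $Y$. So $U_{(B,V,n)}=f(B)$, which is relatively open in $f(M)$. By Lemma 5.1, $f(M)$ is $\mathbf\Pi^0_2$, and hence a coded $G_\delta$. ∎

### 5.2 The reversal

Call a tree $R$ of pairs *open* if, for all $(x,y)\in[R]$ and all $k$, there is $l$ such that $R(x')$ has a path extending $y{\restriction}k$ for every $x'\supset x{\restriction}l$. We may always take $l>k$.

**Lemma 5.2.** Let $R$ be a nonempty open tree.

* (a) If C(4) holds, then $p[R]$ is arithmetically definable from a set parameter.
* (b) If C(2) holds, then so is the class of $x$ such that $R(x)$ has a leftmost path.

*Proof.* Let $Y=\mathbb N^{<\mathbb N}\cup\mathbb N^{\mathbb N}$. Put distinct points at distance $2^{-n}$, where $n$ is the length of their longest common initial segment. This is a complete separable metric space in which the finite sequences are isolated and dense.

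(a) Metrize $M=R\cup[R]$ in the same way, and let $f\colon M\to Y$ be the first projection. For $(x,y),k,l$ as above, every finite or infinite extension of $x{\restriction}l$ is the image of an extension of $(x{\restriction}k,y{\restriction}k)$. So $f$ is open, and $f(M)$ is a coded $G_\delta$. Finally, $f(M)\cap\mathbb N^{\mathbb N}=p[R]$.

(b) Order $R$ by putting $(s',t')<(s,t)$ when $s'\supsetneq s$ and $t'{\restriction}|t|\le_{\rm lex}t$. For each $s\in\mathbb N^{<\mathbb N}$ add an atom $a_s$, lying below $q\in R$ exactly when $(s,t)\le q$ for some $(s,t)\in R$. Call this poset $P$.

For $(x,y)\in[R]$, consider the filter
$$F_{x,y}=\{(s,t)\in R:s\subset x\text{ and }y{\restriction}|t|\le_{\rm lex}t\}.$$
By Lemma 2.2, every nonprincipal filter is contained in some $F_{x,y}$. No $F_{x,y}$ is contained in a principal filter, since its members have unbounded length. Moreover, $F_{x,y}\subseteq F_{x',y'}$ exactly when $x=x'$ and $y'\le_{\rm lex}y$. So the points of $\mathrm{MF}(P)$ are the atoms and those $F_{x,y}$ for which $y$ is the leftmost path of $R(x)$.

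Define an injection $\pi\colon\mathrm{MF}(P)\to Y$ by $\pi(a_s)=s$ and $\pi(F_{x,y})=x$. It is coded, because the point $a_s$ is isolated and each point of $N_{(s,t)}$ is mapped to an extension of $s$.

We check that $\pi$ is an embedding. At atoms this holds because finite sequences are isolated in $Y$. Suppose $F_{x,y}\in N_{(s,t)}$, and choose $l$ for $k=|t|$ by openness. For $x'\supset x{\restriction}l$, the tree $R(x')$ has a path extending $y{\restriction}k$. So its leftmost path, if there is one, begins with a sequence $\le_{\rm lex}t$. Similarly, $a_{s'}<(s,t)$ for every finite $s'\supseteq x{\restriction}l$. Thus every point whose image extends $x{\restriction}l$ lies in $N_{(s,t)}$.

Hence $\mathrm{MF}(P)$ is metrizable, and by C(2) it has a complete metric $d'$. Now $R(x)$ has a leftmost path exactly when $(a_{x\restriction n})_n$ converges. This holds exactly when that sequence is $d'$-Cauchy, which is an arithmetical condition. ∎

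**Lemma 5.3.** Each of C(2) and C(4) implies $\Pi^1_1\text{-}\mathsf{CA}_0$.

*Proof.* Given nonempty trees $T_n$, the tree $R$ with $R(x)=T_{x(0)}$ is open. For C(4), Lemma 5.2(a) finishes the proof.

For C(2), Lemma 5.2(b) shows that $\{n:T_n\text{ has a leftmost path}\}$ exists for every sequence of trees. Suppose $\Pi^1_1\text{-}\mathsf{CA}_0$ fails. Then some tree $T^*$ has a path but no leftmost path.

Given any trees $T_n$, form trees $T_n'$ whose paths are $1^\infty$ and the sequences $\langle0\rangle^\frown(g\oplus g^*)$ with $g\in[T_n]$ and $g^*\in[T^*]$. Here $\oplus$ denotes interleaving. Then $T_n'$ has a leftmost path exactly when $T_n$ is well-founded. So $\Pi^1_1\text{-}\mathsf{CA}_0$ holds after all. ∎

The following proposition now completes the proof of Theorem C.

**Proposition 5.4 ($\Pi^1_1\text{-}\mathsf{CA}_0$).** Suppose that the complement of $p[R]$ is analytic for every open tree $R$. Then every $\Sigma^1_1$ operator $\Gamma$ has a terminal stage relation.

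*Proof.* **Step 1: of any two stage relations, one is an initial segment of the other.** Given $V$ and $V'$, let $D$ be the set of $j$ in both fields such that $V_{\le j}=V'_{\le j}$ and the two relations agree on this set. Then $D$ is a common initial segment. If it were proper in both, the next equivalence class in each relation would be $\Gamma(D)\setminus D$. That class would then lie in $D$, a contradiction.

**Step 2: closed classes of certificates.** Choose trees $T_k$ of pairs such that $k\in\Gamma(Z)$ exactly when $T_k(Z)$ has a path. Regard each $z\in\mathbb N^{\mathbb N}$ as coding, coordinatewise, a relation $W$ and a sequence $(f_k)$ in $\mathbb N^{\mathbb N}$.

Let $K$ be the $\Pi^0_1$ class of $z$ such that $W$ is a total preorder on its field and $f_k\in[T_k(W_{<k})]$ for each $k$ in the field. Let $G_m$ be the class of $z\in K$ such that $m$ is in the field and the restriction of $W$ to $W_{<m}$ is a stage relation.

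For $z\in K$ and $j$ in the field, the inclusion $W_{\le j}\subseteq W_{<j}\cup\Gamma(W_{<j})$ is automatic. So if $z\in K$ and $m$ is in the field, then $z\notin G_m$ exactly when one of the following holds:

* $W$ is ill-founded below $m$;
* there are $j\in W_{<m}$ and $k\notin W_{\le j}$ such that $T_k(W_{<j})$ has a path.

We claim that all $z\in G_m$ give the same relation on the same set $W_{<m}$. Otherwise, by Step 1, one such relation $V$ is a proper initial segment of another, $V'$. We have $m\in\Gamma(\operatorname{field}V)$, so $m$ lies in the field of $V'$. This is impossible, because that field has the form $W'_{<m}$.

It follows that $G_m$ is closed. Either it is empty, or it consists of those $z\in K$ with $m$ in the field for which $W_{<m}$ and the relation on it take one fixed value.

**Step 3: an open tree for the complements.** For each $z$, define a directed graph. Its vertices are the numbers $m$ and the triples $(j,k,t)$ with $t\in\mathbb N^{<\mathbb N}$. Its edges are:

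* $m\to m$, if $z\notin K$ or $m$ is not in the field of $W$;
* $m\to j$, if $j\in W_{<m}$;
* $m\to(j,k,\emptyset)$, if $j\in W_{<m}$ and $k\notin W_{\le j}$;
* $(j,k,t)\to j$, always;
* $(j,k,t)\to(j,k,t^\frown\langle i\rangle)$, if $t^\frown\langle i\rangle\in T_k(W_{<j})$.

The presence of an edge is a $\Sigma^0_1$ condition on $z$. For a vertex $q$, let $U_q$ be the class of $z$ whose graph has an infinite walk from $q$.

We claim that $U_m$ is the complement of $G_m$. Each way of failing to be in $G_m$ gives an infinite walk. Conversely, let $z\in G_m$ and suppose there is an infinite walk from $m$. It uses no edge of the first kind, and its successive numerical vertices strictly decrease in $W$. So it eventually stays among the triples. It then gives a path through $T_k(W_{<j})$ with $j\in W_{<m}$ and $k\notin W_{\le j}$, a contradiction. This proves the claim, and so $U_m$ is open.

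For a triple we have
$$U_{(j,k,t)}=U_j\cup\{z:T_k(W_{<j})\text{ has a path extending }t\}.$$
The set $W_{<j}$ is constant on $G_j$, which is the complement of $U_j$. So $U_{(j,k,t)}$ is either $U_j$ or all of $\mathbb N^{\mathbb N}$. Hence every $U_q$ is open.

Let $R$ be a tree such that the paths of $R(\langle m\rangle^\frown z)$ are the sequences $(q_i,l_i)_i$ in which $q_0=m$ and $z{\restriction}l_i$ verifies the edge $q_i\to q_{i+1}$. This tree is open. Indeed, the first $k$ verifications remain valid near $z$, and the walk can be continued near $z$ because $U_{q_k}$ is open. By the hypothesis, "$z\in G_m$" is therefore $\Sigma^1_1$ in $m$ and $z$.

**Step 4: the terminal relation.** The set $F=\{m:G_m\ne\emptyset\}$ now exists, and $\Sigma^1_1$ choice selects $z_m\in G_m$ for $m\in F$. Let $Z_m$ be the set $W_{<m}$ coded by $z_m$. Extend its stage relation by a top class $\Gamma(Z_m)\setminus Z_m$. This gives a sequence of stage relations $V^m$, with $m$ in the field of $V^m$.

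By Step 1, $V=\bigcup_{m\in F}V^m$ is a stage relation, and its field $Z$ contains $F$. Suppose $k\in\Gamma(Z)\setminus Z$. Put $k$ on top of $V$, and choose the paths $f_j$ by $\Sigma^1_1$ choice. This gives an element of $G_k$, so $k\in F\subseteq Z$, a contradiction. Thus $V$ is terminal. ∎

## 6. The perfect set theorem

### 6.1 The upper bound

Work in $\Pi^1_1\text{-}\mathsf{TR}_0$. Suppose $\mathrm{MF}(P)$ is Hausdorff and $P$ has no Cantor scheme.

**Ranks.** The tree of finite schemes $c=(p_s)_{|s|\le n}$ is well-founded. Obtain a well-order $\alpha$ from its Kleene–Brouwer order by replacing each $c$ with two consecutive elements $c^-<c^+$. By arithmetical transfinite recursion, define
$$P_\beta=\{p:\text{for all }\gamma<\beta,\text{ there are incompatible }q,r\le p\text{ in }P_\gamma\}.$$
These sets are upward closed and decrease with $\beta$.

By induction along the Kleene–Brouwer order, some leaf of $c$ lies outside $P_{c^+}$. Otherwise we could split all the leaves inside $P_{c^-}$. This would give a one-step extension $c'$ with all its leaves in $P_{c^-}\subseteq P_{(c')^+}$, contrary to the induction hypothesis.

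Applying this to schemes with a single element, we see that each $p$ has a least $\beta=\rho(p)$ with $p\notin P_\beta$. If $q,r\le p$ are incompatible, then $\min(\rho(q),\rho(r))<\rho(p)$.

Define the rank of a filter to be the least value of $\rho$ on it. Two distinct points containing $p$ contain incompatible elements below $p$, since the space is Hausdorff. Hence:

$(*)$ At most one point of rank $\rho(p)$ contains $p$.

**The enumeration.** We define sets $y_p$ by recursion on $\beta=\rho(p)$. Call a filter *new at $\beta$* if it is contained in no $y_r$ with $\rho(r)<\beta$. Take the union of all filters that contain $p$ and are new at $\beta$. Let $y_p$ be this union if it is a maximal filter, and let $y_p=\emptyset$ otherwise. Each stage needs two applications of $\Pi^1_1$ comprehension, so the sequence exists by $\Pi^1_1\text{-}\mathsf{TR}_0$.

We claim that every filter of rank $\beta$ is contained in some $y_r$ with $\rho(r)\le\beta$. This is a $\Pi^1_1$ property of $\beta$. So if it fails, there is a counterexample $F$ of least rank $\beta$. Then $F$ is new at $\beta$. Choose $p\in F$ with $\rho(p)=\beta$.

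Every new filter containing $p$ extends to a maximal filter. That maximal filter is also new, so it has rank exactly $\beta$ by minimality. By $(*)$, all these maximal filters are the same point $x$. Hence $y_p=x\supseteq F$, a contradiction.

The nonempty $y_p$ therefore enumerate $\mathrm{MF}(P)$. ∎

### 6.2 The reversal

We return to $\mathsf{ACA}_0$. Let $(I,\prec)$ be a well-order with $I\subseteq\mathbb N$, and let $R$ be a tree of pairs $(e,s)$ with $e$ binary. Identify sets with their characteristic functions.

Call $E\subseteq I$ *admissible* if it has a $\prec$-greatest element $\max E$ and $R(E)$ has a path. Assume that:

$(\dagger)$ If $E$ is admissible and $\mu\in E$, then $E_{\preceq\mu}=\{\nu\in E:\nu\preceq\mu\}$ is admissible.

For admissible sets, write $E\lhd E'$ if $\max E'\prec\max E$, $\max E'\notin E$, and the two sets agree strictly below $\max E'$. Call an admissible $E$ *optimal* if there is no admissible $E'$ with $E\lhd E'$. Optimal sets are coherent:

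$(\ddagger)$ If $E,E'$ are optimal and $\max E'\preceq\max E$, then $E'=E_{\preceq\max E'}$.

To see this, suppose $\mu\preceq\max E'$ is the $\prec$-least point of difference. By $(\dagger)$, truncating at $\mu$ the set that contains $\mu$ contradicts the optimality of the other set.

**Lemma 6.1.** Uniformly in $(I,\prec,R)$, there is a poset $P$ with no Cantor scheme such that $\mathrm{MF}(P)$ is Hausdorff. From any enumeration of its points one obtains, arithmetically, a list of exactly the pairs $(E,f)$ such that $E$ is optimal and $f$ is the leftmost path of $R(E)$.

*Proof.* **The poset.** A *level* is a nonempty finite $\prec$-decreasing sequence $\eta$. Write $\ell(\eta)$ for its last entry. A *condition* of level $\eta$ is a triple $(\eta,e,s)$ such that $(e,s)\in R$ and $\{\mu<|e|:e(\mu)=1\}$ is a subset of $I$ with $\prec$-greatest element $\ell(\eta)$.

Put $(\eta',e',s')<(\eta,e,s)$ if $|e'|>|e|$ and one of the following holds:

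* (a) $\eta'=\eta$, $e'\supset e$, and $s'{\restriction}|s|\le_{\rm lex}s$.
* (b) $\eta'\supsetneq\eta$; every entry $\mu<|e|$ of $\eta'$ beyond $\eta$ has $e(\mu)=0$; and $e(\mu)=e'(\mu)$ for all $\mu<|e|$ with $\mu\prec\ell(\eta')$.

This relation is transitive. The only case needing comment is two steps of type (b), from level $\eta$ to $\eta'$ to $\eta''$. The entries of $\eta''$ beyond $\eta'$ are $\prec\ell(\eta')$, and $e$ agrees with $e'$ in that region. So both requirements of (b) pass from $e'$ to $e$.

For any two conditions $p,q$ of the same level, allowing $p=q$, add an atom $a_{p,q}$. It lies below a condition $r$ exactly when $p\le r$ or $q\le r$. Add one further unrelated atom, so that the resulting poset $P$ is nonempty.

**Its points.** Suppose $E$ is admissible, $\max E=\ell(\eta)$ and $f\in[R(E)]$. Let $F_{\eta,E,f}$ be the filter generated by the conditions $(\eta,E{\restriction}n,f{\restriction}n)$ for large $n$. It is contained in no principal filter.

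Along a strictly descending sequence of conditions the level is eventually constant, because $\prec$ is a well-order. So by Lemma 2.2, every nonprincipal filter is contained in some $F_{\eta,E,f}$. By the definition of the order, $F_{\eta,E,f}\subseteq F_{\eta',E',f'}$ holds exactly in the following two cases:

* $\eta'=\eta$, $E'=E$ and $f'\le_{\rm lex}f$;
* $\eta'\supsetneq\eta$, no entry of $\eta'$ beyond $\eta$ lies in $E$, and $E\lhd E'$.

Whenever $E\lhd E'$, the second case is realized by $\eta'=\eta^\frown\langle\max E'\rangle$. Hence $F_{\eta,E,f}$ is maximal exactly when $E$ is optimal and $f$ is leftmost.

The triple $(\eta,E,f)$ can be read off arithmetically from this filter. The level $\eta$ is the longest one that occurs. At that level, $(E{\restriction}n,f{\restriction}n)$ is the pair of length $n$ with lexicographically least second component. This gives the assertion about enumerations.

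**The Hausdorff property.** Atoms are separated from all other points. Consider distinct points $F_{\eta,E,f}$ and $F_{\eta',E',f'}$. By $(\ddagger)$ we have $\eta\ne\eta'$.

If conditions $p,q$ are compatible in $P$, then there are conditions $p'\le p$ and $q'\le q$ of the same level. So if neither of $\eta,\eta'$ extends the other, any two conditions of these levels are incompatible.

Otherwise, say $\eta'\supsetneq\eta$. By $(\ddagger)$, $\ell(\eta')\in E$. Take $p=(\eta,E{\restriction}n,f{\restriction}n)$ with $n$ greater than both $\ell(\eta)$ and $\ell(\eta')$. By (b), no condition below $p$ has a level extending $\eta'$. So $p$ is incompatible with every condition of level $\eta'$.

**No Cantor scheme.** A Cantor scheme contains no atoms. Conditions of the same level are compatible, so for each $s$ one of $p_{s0},p_{s1}$ has a level properly extending that of $p_s$. Following such successors gives an infinite $\prec$-decreasing sequence, which is impossible. ∎

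**Proof that D(2) implies D(1).** We first derive $\Pi^1_1\text{-}\mathsf{CA}_0$. Given trees $T_n$, take $I=\{0\}$. Choose $R_n$ so that the paths of $R_n(\{0\})$ are $1^\infty$ and the sequences $\langle0\rangle^\frown g$ with $g\in[T_n]$.

The disjoint sum of the posets given by Lemma 6.1 has a Hausdorff MF space and no Cantor scheme. So its points can be enumerated. The tree $T_n$ is well-founded exactly when $(\{0\},1^\infty)$ occurs in the list for the $n$th summand. This proves $\Pi^1_1\text{-}\mathsf{CA}_0$.

Next let $(I,\prec)$ be any well-order and $\varphi$ any $\Sigma^1_1$ formula. We find $E^*\subseteq I$ such that
$$\nu\in E^*\iff\varphi(\nu,E^*_{\prec\nu})\qquad\text{for all }\nu\in I.$$
This suffices. To perform a $\Pi^1_1$ recursion along $\alpha$, take $I=\alpha\times\mathbb N$ in lexicographic order and pass to complements.

Call $E\subseteq I$ *sound* if $\varphi(\nu,E_{\prec\nu})$ holds for every $\nu\in E$. By $\Sigma^1_1$ choice this is a $\Sigma^1_1$ property. Choose $R$ so that $p[R]$ is the class of sound sets. Then $(\dagger)$ holds.

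Leftmost paths exist by $\Pi^1_1\text{-}\mathsf{CA}_0$. So Lemma 6.1 and D(2) give a list of all optimal sets. Let $E^*$ be their union. By $(\ddagger)$, each optimal $E$ equals $E^*_{\preceq\max E}$, so $E^*$ is sound.

Suppose some $\nu\notin E^*$ satisfies $\varphi(\nu,E^*_{\prec\nu})$. By $\Pi^1_1\text{-}\mathsf{CA}_0$, take the $\prec$-least such $\nu$. Then $E=E^*_{\prec\nu}\cup\{\nu\}$ is admissible. If $E\lhd E'$, then $\max E'$ would be a smaller element with the same property. So $E$ is optimal, and $\nu\in E^*$. This contradiction completes the proof of Theorem D. ∎

## References

[dB] M. de Brecht, Quasi-Polish spaces, *Ann. Pure Appl. Logic* 164 (2013), 356–381.

[FPS] A. Freund, F. Pakhomov and G. Soldà, The logical strength of minimal bad arrays, arXiv:2304.00278.

[G] G. G. Genovesi, Reverse mathematics of regular countable second countable spaces, arXiv:2410.22227.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

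[KY] Y. Kaneko and K. Yokoyama, Quasi-Polish spaces and spaces of filters in second-order arithmetic, arXiv:2605.15052.

[M1] C. Mummert, *On the Reverse Mathematics of General Topology*, Ph.D. thesis, Pennsylvania State University, 2005.

[M2] C. Mummert, Reverse mathematics of MF spaces, *J. Math. Log.* 6 (2006), 203–232.

[Ma] A. Marcone, On the logical strength of Nash-Williams' theorem on transfinite sequences, in *Logic: From Foundations to Applications*, Oxford University Press, 1996, 327–351.

[MS] C. Mummert and S. G. Simpson, Reverse mathematics and $\Pi^1_2$ comprehension, *Bull. Symbolic Logic* 11 (2005), 526–533.

[MSt] C. Mummert and F. Stephan, Topological aspects of poset spaces, *Michigan Math. J.* 59 (2010), 3–24.

[MT] M. O. MedSalem and K. Tanaka, Weak determinacy and iterations of inductive definitions, in *Computational Prospects of Infinity, Part II*, World Scientific, 2008.

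[S] S. G. Simpson, *Subsystems of Second Order Arithmetic*, 2nd ed., Cambridge University Press, 2009.

[Sch] M. Schröder, Effective metrization of regular spaces, in *Computability and Complexity in Analysis*, Informatik Berichte 235, FernUniversität Hagen, 1998.

[T] K. Tanaka, Weak axioms of determinacy and subsystems of analysis II ($\Sigma^0_2$ games), *Ann. Pure Appl. Logic* 52 (1991), 181–193.
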